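\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{\bf On a matrix model for Macdonald processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For $q^{-1}$ a prime power and every $0<t<1$, we realize ascending
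Macdonald processes, including the Plancherel one, by the Jordan forms
of the corners of a random polynomial matrix over a finite field. The
constant term of the same matrix gives the $q$-Whittaker process, and
the distance between the two processes has exponential tails.
\end{abstract}

\section*{Introduction}

Macdonald processes \cite{BC} are probability measures on
Gelfand-Zetlin patterns depending on two parameters $q,t$. Several of
their degenerations describe random matrices. Limits with $q,t\to1$
give the eigenvalues of nested real, complex or quaternionic matrices
(see \cite{BG}). When one parameter is zero and the other is the
inverse of a prime power, one obtains Jordan forms of triangular
matrices over a finite field \cite{Bo}, \cite{F}, \cite{GKV},
\cite{KT}, and singular numbers of $p$-adic matrices \cite{VP}. This
leaves the problem of finding a matrix ensemble in which both
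parameters are present. For general $(q,t)$ there are sampling
algorithms, such as the insertion of \cite{AF}, but their transition
probabilities are prescribed rational functions of $q$ and $t$.

The closest earlier result is due to Mellit \cite{Me}. Developing the
method of Schiffmann \cite{S}, he counted vector bundles on $\IP^1$ over
a finite field together with a nilpotent endomorphism of given generic
Jordan type, and found that the answer is expressed by Macdonald
polynomials. The second parameter records the degree of the bundle.
This accounts for one random partition. It does not describe the joint
law of the rows of a pattern, which involves the branching coefficients.

Here we construct a matrix ensemble for the whole pattern. It is a
block triangular matrix $A(z)$ over $\mathbb{F}_{1/q}[z]$, grown one
block of columns at a time. The parameter $t$ enters only through a
weight $t^{\rm degree}$ on the space from which the new columns are
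drawn. We prove that the corners of $A(z)$ form the Macdonald process,
while the corners of $A(0)$ form the $q$-Whittaker process. The two
processes are thereby coupled monotonically, and we bound the distance
between them uniformly in the specializations. To our knowledge this is
the first matrix model for these processes with $q$ and $t$ nonzero and
unrelated. It has two limitations: $q^{-1}$ must be a prime power, and
the entries of the matrix are not independent.

Section 1 defines the ensemble and states the results, namely the law
of the corners (Theorem 1.1) and the estimate for the coupling
(Theorem 1.2). In Section 2 we pass to vector bundles, recall Mellit's
count in the form we need (Proposition 2.1), and determine the effect of
adding a block of columns (Proposition 2.2). The theorems are deduced in
Section 3.

\section{The matrix ensemble and the law of its corners}

Let $k$ be a finite field, $q=1/|k|$, and $K=k(z)$. For a nilpotent
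matrix $X$ over a field, let $w(X)$ be the partition $\la$ defined by
$$
 \la_1+\ldots+\la_j\,=\,\dim\ker X^j\,.
$$
Its conjugate $\la'$ lists the sizes of the Jordan blocks. For a
matrix $A$ over $k[z]$, the partition $w(A)$ is computed over $K$.

We use the notation of \cite{Ma}. Let $P_\la,Q_\la$ be the Macdonald
functions with parameters $(q,t)$, where $0\leq t<1$. The functions
$g_r=Q_{(r)}$ freely generate the algebra of symmetric functions, and by
\cite[VI, (6.24)]{Ma}
\begin{equation}\label{Pieri}
 g_r\,Q_\mu\,=\,\sum_{|\la|=|\mu|+r}\psi_{\la/\mu}\,Q_\la\,.
\end{equation}
The coefficient $\psi_{\la/\mu}$ vanishes unless
$\la_1\geq\mu_1\geq\la_2\geq\mu_2\geq\ldots$, and in that case
\begin{equation}\label{psi}
 \psi_{\la/\mu}\,=\,\prod_{s}\frac{b_\mu(s)}{b_\la(s)}\,,\qquad
 b_\la(s)\,=\,\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}}\,.
\end{equation}
Here $a(s),l(s)$ are the arm and the leg of $s$, and $s$ runs over the
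cells whose row meets $\la/\mu$ and whose column does not.

Given a series $G(u)=1+\sum_{r\geq1}G_ru^r$, write $Q_\la(G;t)$ for the
value of $Q_\la$ under the specialization $g_r\mapsto G_r$. Call $G$
\emph{admissible} if $Q_\la(G;0)\geq0$ for all $\la$. By
\cite[Section 2.2]{BC} this holds for
$$
 G(u)\,=\,e^{\gamma u}\prod_i\frac{1+\beta_iu}{(\alpha_iu;q)_\infty}
$$
with nonnegative summable parameters. The series $e^{\gamma u}$ is the
Plancherel specialization. Fix an admissible $G$ and positive numbers
$a_1,\ldots,a_N$ with $G(a_i)<\infty$. The \emph{ascending Macdonald
process} is the measure
\begin{equation}\label{Process}
 \MM_t(\la^1,\ldots,\la^N)\,=\,Q_{\la^N}(G;t)\,
 \prod_{i=1}^N\frac{\psi_{\la^i/\la^{i-1}}\,
 a_i^{|\la^i|-|\la^{i-1}|}}{G(a_i)}\,,\qquad\la^0=\varnothing\,.
\end{equation}
The case $t=0$ is the $q$-Whittaker process. From now on $0<t<1$.

\begin{de}
A box in $k[z]^n$ is a $k$-subspace of the form
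$$
 B\,=\,\{\,p_1v_1+\ldots+p_nv_n\ :\ p_i\in k[z],\ \deg p_i\leq d_i\,\}\,,
$$
where $v_1,\ldots,v_n$ is a basis of the module $k[z]^n$ and all
$d_i\geq0$. Its degree is $\deg B=\sum d_i=\dim B-n$.
\end{de}

Let $A$ be a nilpotent matrix over $k[z]$. Its centralizer in
$GL_n(k[z])$ acts on the boxes satisfying $AB\subseteq B$, with finite
stabilizers $\Aut(B,A)$. A \emph{random box for $A$} is obtained by
choosing an orbit with probability proportional to
\begin{equation}\label{BoxWeight}
 \frac{t^{\deg B}}{|\Aut(B,A)|}\,,
\end{equation}
and taking a representative of it. The representatives are fixed in
advance for each $A$, in an arbitrary way. We show in Section 2 that the
sum of the weights \eqref{BoxWeight} is finite and nonzero. Note that
evaluation at $z=0$ maps every box onto $k^n$.

Put
\begin{equation}\label{h}
 G^\circ(u)\,=\,\prod_{j\geq0}(1+q^ju)\,,\qquad
 h_\ka(G)\,=\,\frac{Q_\ka(G;0)}{Q_\ka(G^\circ;0)}\,.
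\end{equation}

\begin{de}\label{Model}
The random matrix $A=A_N$ is constructed in three steps.
\begin{enumerate}
\item Choose independent $r_1,\ldots,r_N$ with
$\Prob(r_i=r)=G_ra_i^r/G(a_i)$. Let $\mathfrak{n}$ be the space of block
upper triangular matrices over $k$ with zero diagonal blocks of sizes
$r_1,\ldots,r_N$.
\item Choose $X\in\mathfrak{n}$ whose law has the density
\begin{equation}\label{Density}
 h_{w(X)}(G)\Big/\prod_{i=1}^Nh_{(r_i)}(G)
\end{equation}
with respect to the uniform distribution. Let $Y_i$ be the part of $X$
lying above its $i$-th diagonal block.
\item Start with the empty matrix $A_0$. Given $A_{i-1}$, take a random
box $B$ for it. Choose $S_i$ uniformly among the matrices with $r_i$
columns, all lying in $B$, such that $S_i(0)=Y_i$. Put
$$
 A_i\,=\,\begin{pmatrix}A_{i-1}&S_i\\0&0\end{pmatrix}.
$$
\end{enumerate}
\end{de}

Thus the $A_i$ are the corners of $A$, and $A(0)=X$. The density
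\eqref{Density} has mean one by Lemma \ref{Hall} below. The first two
steps do not involve $t$, and the third involves neither $G$ nor the
$a_i$. For $G=G^\circ$ the density equals $1$, so the new columns are
simply independent uniform elements of $B$. We call this case, with
$r_1,\ldots,r_N$ fixed, the \emph{uniform model}.

\begin{te}\label{Main}
Let $\la^i=w(A_i)$ and $\ka^i=w(A_i(0))$.
\begin{enumerate}
\item The pattern $(\la^1,\ldots,\la^N)$ has the law $\MM_t$, and
$(\ka^1,\ldots,\ka^N)$ has the law $\MM_0$.
\item One has $\la^i\leq\ka^i$ in the dominance order for every $i$.
\item The conditional law of the first pattern given the second does not
depend on $G$ or on $a_1,\ldots,a_N$.
\end{enumerate}
\end{te}

The assertion about $\MM_0$ is the known case mentioned in the
Introduction. As an illustration take the uniform model with
$r_1=r_2=1$. The entry of $A$ above the diagonal is a uniform polynomial
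of degree at most $d$, where $\Prob(d)=(1-t)t^d$. It vanishes with
probability
$$
 \sum_{d\geq0}(1-t)\,t^dq^{d+1}\,=\,\frac{q(1-t)}{1-qt}\,
 =\,\psi_{(2)/(1)}\,\frac{G^\circ_2}{(G^\circ_1)^2}\,.
$$

\begin{rem}
Some specializations that are nonnegative for $(q,t)$ are not
admissible. Since \eqref{Process} depends on $G$ only through a function
of the top row, the corresponding processes are obtained from the
uniform models by reweighting with a function of $r_1,\ldots,r_N$ and
$w(A)$.
\end{rem}

The two patterns of Theorem \ref{Main} stay close, however large their
entries are.

\begin{te}\label{Close}
For every $\tau\in(t,1)$ there is a constant $c=c(q,t,\tau)$ such that,
for all $N$, $G$, $a_1,\ldots,a_N$ as above and all $m\geq0$,
\begin{equation}\label{Tail}
 \Prob\Big(\max_{i,j}\,\bigl|\la^i_j-\ka^i_j\bigr|\geq m\Big)\,
 \leq\,e^{cN^2}\tau^m\,.
\end{equation}
\end{te}

Consequently, for fixed $q$ and $t$, any limit theorem for the entries
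of the $q$-Whittaker pattern on a scale much larger than $N^2$ holds for
$\MM_t$ with the same centering and the same limit.

\section{Vector bundles and the addition of columns}

A vector bundle on $\IP^1$ over $k$ is called \emph{nonnegative} if it is
a sum of line bundles $\CO(d)$ with $d\geq0$. By a \emph{pair} we mean a
nonnegative bundle $E$ with a nilpotent endomorphism $\theta$. We write
$w(E)$ for the partition of $\theta$ at the generic point, and
$w_0(E),w_\infty(E)$ for those on the fibres at $0$ and $\infty$. Give
each isomorphism class of pairs the mass
$$
 \mm(E)\,=\,\frac{t^{\deg E}}{|\Aut(E,\theta)|}\,.
$$

Two invariants of a pair will be used. The first is the $k[z]$-module
$M(E)$ of sections over the affine line, together with $\theta$. Up to
isomorphism this is a conjugacy class of nilpotent polynomial matrices.
The second is the \emph{top} $\ov{E}$. It is the quotient of
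$E/\theta E$ by its torsion, equipped with the flag of subbundles whose
generic fibres are the images of $\ker\theta^j$, $j\geq1$.

A box $B$ with data $(v_i,d_i)$ spans the lattice
$\bigoplus z^{d_i}k[[z^{-1}]]\,v_i$ at infinity. This lattice extends
$k[z]^n$ to the bundle $E\simeq\bigoplus\CO(d_i)$, and $B=H^0(\IP^1,E)$.
By the Birkhoff-Grothendieck theorem every nonnegative extension arises
in this way. A matrix $A$ extends to $E$ exactly when $AB\subseteq B$.
Hence orbits of boxes for $A$ correspond to isomorphism classes of pairs
with $M(E)\simeq A$, and \eqref{BoxWeight} equals $\mm(E)$. Such boxes
exist: make $A$ strictly upper triangular over $k[z]$ and let the $d_i$
decrease fast enough. Thus \emph{choosing a random box for $A$ means
sampling from $\mm$ conditioned on $M(E)\simeq A$}.

It is convenient to identify $g_r$ with the elementary symmetric function
$e_r(x)$, for all $t$ simultaneously. By the duality
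\cite[VI, (5.1)]{Ma}, $Q_\la$ then becomes
$$
 R_\la\,=\,P_{\la'}(x;t,q)\,,
$$
so that $R_\la(G)=Q_\la(G;t)$. The series $G^\circ$ corresponds to
$x=(1,q,q^2,\ldots)$. The function $h_\ka$ of \eqref{h} becomes the
Hall-Littlewood function $P_{\ka'}(x;q)$, normalized to equal $1$ at
$G^\circ$. In particular $h_{(r)}=e_r/G^\circ_r$.

Let $Z_\la$ be the total mass of the pairs with $w(E)=\la$, and let
$\mm_\la$ be the restriction of $\mm$ to them, divided by $Z_\la$. Put
$n(\mu)=\sum(i-1)\mu_i$ and
$c_\la(t)=\prod_{s\in\la}(1-q^{a(s)}t^{l(s)+1})$.

\begin{prop}\label{Static}
One has $0<Z_\la<\infty$, and the following holds under $\mm_\la$.
\begin{enumerate}
\item The class of $M(E)$, the partition $w_\infty(E)$ and the class of
$\ov{E}$ are independent.
\item One has
\begin{equation}\label{Mellit}
 \EE\,h_{w_0(E)}\,=\,\frac{R_\la}{R_\la(G^\circ)}\,,\qquad
 \frac{R_\la(G^\circ)}{Z_\la}\,=\,q^{-|\la|-n(\la')}\,c_\la(t)\,.
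\end{equation}
\end{enumerate}
\end{prop}

Up to passing to dual bundles, the second part is Mellit's theorem, and
the first is a form of his factorization theorem \cite{Me}. We include a
proof along his lines, because we need independence for the whole
conjugacy class $M(E)$ and the top. The new ingredient is the next
statement.

\begin{prop}\label{Step}
Let $(E,\theta)$ have the law $\mm_\mu$, let $S$ be uniform in
$\Hom(\CO^r,E)$, and put
$$
 E'\,=\,E\oplus\CO^r\,,\qquad
 \theta'\,=\,\begin{pmatrix}\theta&S\\0&0\end{pmatrix}.
$$
Then for $|\la|=|\mu|+r$
\begin{equation}\label{Transition}
 \Prob\bigl(w(E')=\la\bigr)\,=\,
 \frac{\psi_{\la/\mu}\,R_\la(G^\circ)}{G^\circ_r\,R_\mu(G^\circ)}\,.
\end{equation}
Given $w(E')=\la$, the class of $M(E')$ has the same law as the class of
$M$ under $\mm_\la$.
\end{prop}

For $r>0$ the pair $E'$ itself does not have the law $\mm_\la$, since it
always has a trivial summand. This is why Definition \ref{Model} takes a
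new box at every step. The proposition says that the bias affects only
the extension to infinity, and not the polynomial matrix.

\subsection{Proof of Proposition \ref{Static}}

We begin with two standard facts about constant matrices.

\begin{lem}\label{Hall}
\begin{enumerate}
\item Let $X,X'$ be nilpotent matrices over $k$, and let
$X''=\bigl(\begin{smallmatrix}X&Y\\0&X'\end{smallmatrix}\bigr)$ with $Y$
uniform. Then $\EE\,h_{w(X'')}=h_{w(X)}h_{w(X')}$.
\item With $X$ running over the nilpotent $n\times n$ matrices over $k$,
$$
 \sum_{n\geq0}\frac{1}{|GL_n(k)|}\sum_Xh_{w(X)}(x)\,h_{w(X)}(y)\,
 =\,\prod_{i,j}\frac{1-q^2x_iy_j}{1-qx_iy_j}\,.
$$
\end{enumerate}
\end{lem}
\emph{Proof.} Let $C_\mu$ be the order of the centralizer of a nilpotent
matrix with Jordan blocks $\mu$, and let $u_\mu=q^{n(\mu)}P_\mu(x;q)$.
By \cite[II, (1.6); III, (3.4); III.2, Ex.~1]{Ma},
$$
 C_\mu=q^{-|\mu|-2n(\mu)}b_\mu(q)\,,\qquad
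 u_\mu u_\nu=\sum_\rho g^\rho_{\mu\nu}u_\rho\,,\qquad
 u_\mu(G^\circ)=q^{2n(\mu)}/b_\mu(q)\,.
$$
Here $b_\mu(q)=Q_\mu(x;q)/P_\mu(x;q)$, and $g^\rho_{\mu\nu}$ is the
number of invariant subspaces of type $\mu$ and cotype $\nu$ for a
matrix of type $\rho$. Hence $h_{\mu'}=q^{|\mu|}C_\mu u_\mu$.

Let $X,X'$ have Jordan types $\mu,\nu$. Counting matrices together with
an invariant subspace in two ways, we find that $X''$ has type $\rho$
with probability $g^\rho_{\mu\nu}C_\mu C_\nu/C_\rho$. This gives the
first part. The sum in the second part equals
$\sum_\mu q^{|\mu|}P_\mu(x;q)Q_\mu(y;q)$, which is evaluated by
\cite[III, (4.4)]{Ma}. $\Box$

\noindent{\bf 2.1.1}\quad Write $E=\bigoplus_{d\geq0}\CO(d)\otimes V_d$.
An endomorphism of $E$ is block triangular with constant diagonal blocks
$X_d$, and it is nilpotent exactly when all the $X_d$ are. If $U$ is the
space of off-diagonal parts, then $|\Aut E|=|U|\prod_d|GL(V_d)|$. So
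summing against $\mm$ amounts to summing over the $X_d$ with weights
$t^{d\dim V_d}/|GL(V_d)|$ and averaging over $U$.

An off-diagonal entry is a section of $\CO(e)$ with $e\geq1$, so its
values at $0$ and $\infty$ are independent and uniform. Applying both
parts of Lemma \ref{Hall}, and then the Cauchy identity
\cite[VI, (4.13)]{Ma}, we obtain
\begin{equation}\label{Cauchy}
\begin{split}
 \sum_E\mm(E)\,h_{w_0(E)}(x)\,h_{w_\infty(E)}(y)\,
 &=\,\prod_{d\geq0}\prod_{i,j}\frac{1-q^2t^dx_iy_j}{1-qt^dx_iy_j}\\
 &=\,\sum_\la q^{|\la|}P_{\la'}(x;t,q)\,Q_{\la'}(y;t,q)\,.
\end{split}
\end{equation}
Take the part of degree $n$ and specialize $x$ and $y$ at $G^\circ$. All
terms of the computation are then nonnegative, and we see that the pairs
of rank $n$ have finite total mass. In particular $Z_\la$ and the sum of
the weights \eqref{BoxWeight} are finite. Constant matrices show that
$Z_\la>0$.

\noindent{\bf 2.1.2}\quad We turn to independence. First, a bundle $E$
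with a nilpotent endomorphism is nonnegative if and only if $\ov{E}$ is.
Indeed, nonnegativity means $\Hom(E,\CO(-1))=0$. The endomorphism acts
nilpotently on this space, and its kernel there is
$\Hom(\ov{E},\CO(-1))$.

Let $V=K^n$ with a constant Jordan matrix $\theta$ such that
$w(\theta)=\la$, and let $\ov{V}=V/\theta V$. Put $F=k((z^{-1}))$ and
$O=k[[z^{-1}]]$. Let $H$ be the centralizer of $\theta$ in $GL_n$, and
let $\ov{H}$ be the stabilizer of the flag formed by the images of
$\ker\theta^j$ in $\ov{V}$.

The map $H\to\ov{H}$ is onto over $K$ and over $F$. To see this, take
generators $v_i$ of the Jordan blocks, of sizes $n_i$. An element of
$\ov{H}$ sends $\ov{v}_i$ to a combination of the $\ov{v}_j$ with
$n_j\leq n_i$. The same combination of the $v_j$ is killed by
$\theta^{n_i}$. This defines a lift commuting with $\theta$, and the
lift is invertible by Nakayama's lemma.

A bundle with an endomorphism whose generic fibre is $(V,\theta)$ is
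given by a $\theta$-stable $k[z]$-lattice $M\subset V$ and a
$\theta$-stable $O$-lattice $L\subset V\otimes_KF$. Let $M^0,L^0$ be the
standard lattices. For $g\in H(F)$ the degree of the bundle $(M,gL)$ is
\begin{equation}\label{Degree}
 \deg(M,gL)\,=\,\deg(M,L^0)+\deg(M^0,L)+\deg_z\det g\,.
\end{equation}
A lattice over a principal ideal domain has a basis adapted to any given
flag. Therefore each $H(K)$-orbit of lattices $M$ has a representative
whose image in $\ov{V}$ is $\ov{M^0}$, and each $H(F)$-orbit of lattices
$L$ has a representative whose image is $\ov{L^0}$. Fix such
representatives $M$ and $L$. Let $\Gamma_M\subset H(K)$ and
$T_L\subset H(F)$ be their stabilizers. The first is discrete in $H(F)$,
and the second is compact and open.

Isomorphism classes belonging to these two orbits correspond to the
double cosets $\Gamma_MgT_L$ in $H(F)$. The automorphism group of such a
class is $\Gamma_M\cap gT_Lg^{-1}$, and its top is
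$(\ov{M^0},\ov{g}\ov{L^0})$. A left Haar measure on $H(F)$ descends to
$\Gamma_M\backslash H(F)$, where this double coset has volume
$\vol(T_L)/|\Gamma_M\cap gT_Lg^{-1}|$.

Let $f\geq0$ be a function of the top which vanishes unless the top is
nonnegative. The sum of $\mm(E)f(\ov{E})$ over the pairs belonging to the
orbits of $M$ and $L$ equals
\begin{equation}\label{Integral}
 \frac{t^{\deg(M,L^0)+\deg(M^0,L)}}{\vol(T_L)}
 \int\limits_{\Gamma_M\backslash H(F)}
 t^{\deg_z\det g}\,f\bigl(\ov{M^0},\ov{g}\ov{L^0}\bigr)\,dg\,.
\end{equation}
The integrand does not depend on $M$ or $L$. It is left invariant under
both $\Gamma_M$ and $\Gamma_{M^0}$, because their elements have constant
determinant and preserve $\ov{M^0}$.

These two groups are commensurable. Indeed,
$pM\subseteq M^0\subseteq p^{-1}M$ for some nonzero polynomial $p$, and
only finitely many lattices lie between $pM$ and $p^{-1}M$. So the
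$\Gamma_M$-orbit of $M^0$ is finite, and the same holds with $M$ and
$M^0$ exchanged. With $\Gamma=\Gamma_M\cap\Gamma_{M^0}$, the integral in
\eqref{Integral} is therefore
$[\Gamma_{M^0}:\Gamma]/[\Gamma_M:\Gamma]$ times the integral over
$\Gamma_{M^0}\backslash H(F)$.

Thus \eqref{Integral} is a product of a function of $M$, a function of
$L$, and a functional of $f$. The orbit of $M$ is the class of $M(E)$,
and the orbit of $L$ determines $w_\infty(E)$. This proves the first
part.

\noindent{\bf 2.1.3}\quad Let $\Phi_\la$ be the mean of $h_{w_0(E)}$
under $\mm_\la$. The partitions $w_0(E)$ and $w_\infty(E)$ are
independent by the first part, and the symmetry $z\mapsto1/z$ shows that
they have the same law. So the left side of \eqref{Cauchy} is
$\sum_\la Z_\la\Phi_\la(x)\Phi_\la(y)$.

In degree $n$ the right side is $q^n$ times the reproducing kernel of the
Macdonald scalar product with parameters $(t,q)$. Its rank is the number
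of partitions of $n$. Hence the $\Phi_\la$ form an orthogonal basis.

Ranks can only drop under specialization, so $w_0(E)\geq\la$ in the
dominance order. Thus $\Phi_\la$ is a combination of monomial symmetric
functions $m_\nu$ with $\nu\leq\la'$. Orthogonality and triangularity
force $\Phi_\la$ to be proportional to $R_\la$. Since
$\Phi_\la(G^\circ)=1$, the first formula in \eqref{Mellit} follows.
Comparison with \eqref{Cauchy} now gives
$$
 Z_\la\,=\,q^{|\la|}R_\la(G^\circ)\,Q_{\la'}(1,q,q^2,\ldots;t,q)\,,
$$
and the last factor is $q^{n(\la')}/c_\la(t)$ by
\cite[VI, (6.17), (6.19)]{Ma}. $\Box$

\subsection{Proof of Proposition \ref{Step}}

\noindent{\bf 2.2.1}\quad For a pair $(E',\theta')$ of rank $|\mu|+r$,
let $D_\mu(E')$ be the number of surjections $\varphi:E'\to\CO^r$ such
that $\varphi\theta'=0$ and $w(\ker\varphi)=\mu$. We claim that the law
of the pair constructed in the proposition is
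\begin{equation}\label{Tilt}
 \Prob(E')\,=\,\frac{\mm(E')\,D_\mu(E')}{Z_\mu}\,.
\end{equation}

Every surjection $\varphi:E'\to\CO^r$ splits. Indeed, $E'$ is generated
by its global sections, so $\varphi$ is onto on global sections.
Consequently $E=\ker\varphi$ is a direct summand of $E'$. It is
nonnegative, it has the same degree as $E'$, and the number of splittings
$\sigma:\CO^r\to E'$ equals $|\Hom(\CO^r,E)|$.

A triple $(E,\theta,S)$ with $w(E)=\mu$ is the same thing as a quadruple
$(E',\theta',\varphi,\sigma)$ of this kind, and the two have the same
automorphisms. By the orbit-stabilizer formula, the isomorphism class of
a given triple has probability
$$
 \frac{t^{\deg E}}{Z_\mu\,|\Hom(\CO^r,E)|\,|\Aut(E,\theta,S)|}\,.
$$
Sum this over the classes of quadruples with given $(E',\theta')$, using
the same formula once more. The result is
$$
 \frac{t^{\deg E'}}{Z_\mu\,|\Aut(E',\theta')|}
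 \sum_{\varphi}\sum_{\sigma}\frac{1}{|\Hom(\CO^r,\ker\varphi)|}\,.
$$
The inner sum is $1$, which proves \eqref{Tilt}.

\noindent{\bf 2.2.2}\quad Among the pairs with $w(E')=\la$, the number
$D_\mu(E')$ depends only on the top. In fact, the surjections $\varphi$
with $\varphi\theta'=0$ correspond bijectively to the surjections
$\ov{E'}\to\CO^r$. Suppose that two such pairs have isomorphic tops.
Since $H(K)\to\ov{H}(K)$ is onto, the isomorphism lifts to an isomorphism
of the generic fibres which respects the endomorphisms. This lift
identifies the generic kernels of corresponding surjections, so these
kernels have the same partition.

By \eqref{Tilt}, the law of $E'$ given $w(E')=\la$ therefore has a density
with respect to $\mm_\la$ which is a function of the top. Under
$\mm_\la$ the top is independent of $M(E')$, by Proposition
\ref{Static}. So this density does not change the law of $M(E')$, and
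the second assertion is proved.

\noindent{\bf 2.2.3}\quad Let $p_\la=\Prob(w(E')=\la)$. We compute
$\EE\,h_{w_0(E')}$ in two ways. The partition $w_0(E')$ is determined by
$M(E')$. By the assertion just proved and \eqref{Mellit}, the mean equals
$\sum_\la p_\la R_\la/R_\la(G^\circ)$.

On the other hand, given $(E,\theta)$, the value of $S$ at $z=0$ is
uniform, because $E$ is generated by its global sections. Lemma
\ref{Hall} and \eqref{Mellit} give
$$
 \sum_\la p_\la\,\frac{R_\la}{R_\la(G^\circ)}\,
 =\,\frac{R_\mu}{R_\mu(G^\circ)}\cdot\frac{e_r}{G^\circ_r}\,.
$$
In the present notation \eqref{Pieri} reads
$e_rR_\mu=\sum\psi_{\la/\mu}R_\la$. The $R_\la$ are linearly
independent, and \eqref{Transition} follows. $\Box$

\section{The law of the corners and the coupling}

\emph{Proof of Theorem \ref{Main}.} Consider first the uniform model
with block sizes $r_1,\ldots,r_N$. We prove by induction on $i$ that
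\begin{equation}\label{Uniform}
 \Prob(\la^1,\ldots,\la^i)\,=\,R_{\la^i}(G^\circ)
 \prod_{j=1}^i\frac{\psi_{\la^j/\la^{j-1}}}{G^\circ_{r_j}}
\end{equation}
whenever $|\la^j|-|\la^{j-1}|=r_j$ for all $j\leq i$, and that, given
$\la^1,\ldots,\la^i$, the conjugacy class of $A_i$ is distributed as
$M(E)$ under $\mm_{\la^i}$.

Both statements are trivial for $i=0$. Assume them for $i$, and condition
on $\la^1,\ldots,\la^i$. Choosing a random box samples a pair from $\mm$
given $M(E)\simeq A_i$. By the induction hypothesis this pair has the law
$\mm_{\la^i}$. The matrix $S_{i+1}$ is a uniform element of
$\Hom(\CO^{r_{i+1}},E)$, and $A_{i+1}$ represents $M(E')$. Proposition
\ref{Step} now gives both statements for $i+1$.

Let $\mm^{(t)}(\la,\ka)$ be the mass of the pairs with $w(E)=\la$ and
$w_0(E)=\ka$. By \eqref{Mellit},
\begin{equation}\label{Sum}
 \frac{R_\la(G^\circ)}{Z_\la}\sum_\ka\mm^{(t)}(\la,\ka)\,h_\ka(G)\,
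 =\,Q_\la(G;t)\,.
\end{equation}
In particular $Q_\la(G;t)\geq0$ for admissible $G$.

For general $G$, the law of $A$ given the block sizes is that of the
uniform model multiplied by the density \eqref{Density} at $X=A(0)$.
Multiply \eqref{Uniform} by this density and by the probabilities of the
block sizes, and use $h_{(r)}(G)=G_r/G^\circ_r$. With $\la=\la^N$ we get
\begin{equation}\label{Joint}
 \Prob(\la^1,\ldots,\la^N;\ \ka^N=\ka)\,
 =\,\frac{R_{\la}(G^\circ)}{Z_{\la}}\,\mm^{(t)}(\la,\ka)\,h_\ka(G)\,
 \prod_{i=1}^N\frac{\psi_{\la^i/\la^{i-1}}\,a_i^{r_i}}{G(a_i)}\,.
\end{equation}
The formula also holds when some $G_{r_i}$ vanishes. In that case, by
\eqref{Sum} and \eqref{Pieri}, the right sides with these block sizes add
up to $\prod_iG_{r_i}a_i^{r_i}/G(a_i)=0$, and each of them is
nonnegative.

Summing \eqref{Joint} over $\ka$ by means of \eqref{Sum} gives
\eqref{Process}. For the pattern $(\ka^i)$, Lemma \ref{Hall} and
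\eqref{Pieri} give \eqref{Uniform} with $t=0$, and the same change of
density gives $\MM_0$. This proves the first part.

The second part is the inequality $\rk A_i(0)^j\leq\rk A_i^j$. For the
third, observe that $(\ka^i)$ determines the block sizes and the value of
\eqref{Density}. Given $(\ka^i)$, the matrix $X$ is therefore uniform
among those with this pattern, and the last step of Definition
\ref{Model} does not use $G$ or the $a_i$. $\Box$

\subsection{Distance between the two patterns}

We compare the joint law \eqref{Joint} with the same law at a larger
value of $t$.

\emph{Proof of Theorem \ref{Close}.} Sum \eqref{Joint} over
$\la^1,\ldots,\la^{N-1}$. The tableau formula \cite[VI, (7.13$'$)]{Ma}
and \eqref{Mellit} give the joint law of the two top rows:
\begin{equation}\label{Top}
 \pi_t(\la,\ka)\,=\,c_\la(t)\,P_\la(a_1,\ldots,a_N;q,t)\;
 \mm^{(t)}(\la,\ka)\;
 \frac{q^{-|\la|-n(\la')}\,h_\ka(G)}{G(a_1)\cdots G(a_N)}\,.
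\end{equation}
The last factor does not depend on $t$, and only partitions $\la$ with at
most $N$ parts occur. Put $t_1=t/\tau$, so that $t<t_1<1$, and let
$$
 \delta(\la,\ka)\,=\,\max_j\,\sum_{i\leq j}(\ka_i-\la_i)\,.
$$

A pair with $w(E)=\la$ and $w_0(E)=\ka$ has degree at least
$\delta(\la,\ka)$. To see this, write $E=\bigoplus\CO(d_i)$. The entries
in the $i$-th row of $\theta^j$ are polynomials of degree at most $d_i$.
So a nonzero minor of $\theta^j$ of size $\rk\theta^j$ has degree at most
$\deg E$. This minor vanishes at $z=0$ to order at least
$$
 \rk\theta^j-\rk\theta(0)^j\,=\,\sum_{i\leq j}(\ka_i-\la_i)\,.
$$
It follows that
\begin{equation}\label{MassBound}
 \mm^{(t)}(\la,\ka)\,\leq\,\tau^{\delta(\la,\ka)}\,
 \mm^{(t_1)}(\la,\ka)\,.
\end{equation}

Next let $\varepsilon_t=(t;q)_\infty(q;q)_\infty$. The cells in one row
of a diagram have distinct arms. Hence any product of the factors
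$b_\la(s)$ over cells of one row lies between $(t;q)_\infty$ and
$1/(q;q)_\infty$. For partitions with at most $N$ parts, \eqref{psi} and
the definition of $c_\la(t)$ therefore give
$$
 \varepsilon_t^{N}\leq\psi_{\la/\mu}\leq\varepsilon_t^{-N}\,,\qquad
 \varepsilon_t^{N}\leq c_\la(t)\leq1\,,
$$
whenever $\la$ and $\mu$ interlace. Comparing the tableau formulas for
$t$ and $t_1$ term by term, we obtain
$$
 c_\la(t)\,P_\la(a;q,t)\,\leq\,e^{c_1N^2}\,c_\la(t_1)\,P_\la(a;q,t_1)\,,
 \qquad c_1=-\log\bigl(\varepsilon_t\,\varepsilon_{t_1}^2\bigr)\,.
$$
Together with \eqref{Top} and \eqref{MassBound} this yields
$$
 \pi_t(\la,\ka)\,\leq\,e^{c_1N^2}\,\tau^{\delta(\la,\ka)}\,
 \pi_{t_1}(\la,\ka)\,.
$$
Since $\pi_{t_1}$ is a probability measure,
$\Prob\bigl(\delta(\la^N,\ka^N)\geq m\bigr)\leq e^{c_1N^2}\tau^m$. All
partial sums of $\ka^N-\la^N$ lie between $0$ and $\delta(\la^N,\ka^N)$,
so $|\ka^N_j-\la^N_j|\leq\delta(\la^N,\ka^N)$ for every $j$.

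Finally, by Lemma \ref{Hall} the corner $A_i$ has the law of Definition
\ref{Model} with parameters $a_1,\ldots,a_i$. The same bound thus holds
at each level, and summing over the $N$ levels gives \eqref{Tail} with
$c=c_1+1$. $\Box$

\begin{thebibliography}{GKV}

\bibitem[AF]{AF} F.~Aigner, G.~Frieden, \emph{$q$RS$t$: a probabilistic
Robinson-Schensted correspondence for Macdonald polynomials}, Int. Math.
Res. Not. (2022).

\bibitem[Bo]{Bo} A.~Borodin, \emph{Limit Jordan normal form of large
triangular matrices over a finite field}, Funct. Anal. Appl. 29 (1995).

\bibitem[BC]{BC} A.~Borodin, I.~Corwin, \emph{Macdonald processes},
Probab. Theory Related Fields 158 (2014).

\bibitem[BG]{BG} A.~Borodin, V.~Gorin, \emph{General $\beta$-Jacobi
corners process and the Gaussian free field}, Comm. Pure Appl. Math. 68
(2015).

\bibitem[F]{F} J.~Fulman, \emph{Random matrix theory over finite
fields}, Bull. Amer. Math. Soc. 39 (2002).

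\bibitem[GKV]{GKV} V.~Gorin, S.~Kerov, A.~Vershik, \emph{Finite traces
and representations of the group of infinite matrices over a finite
field}, Adv. Math. 254 (2014).

\bibitem[KT]{KT} S.~Karp, H.~Thomas, \emph{$q$-Whittaker functions,
finite fields, and Jordan forms}, arXiv:2207.12590.

\bibitem[Ma]{Ma} I.~G.~Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Me]{Me} A.~Mellit, \emph{Poincar\'e polynomials of character
varieties, Macdonald polynomials and affine Springer fibers}, Ann. of
Math. 192 (2020).

\bibitem[S]{S} O.~Schiffmann, \emph{Indecomposable vector bundles and
stable Higgs bundles over smooth projective curves}, Ann. of Math. 183
(2016).

\bibitem[VP]{VP} R.~Van Peski, \emph{Limits and fluctuations of $p$-adic
random matrix products}, Selecta Math. 27 (2021).

\end{thebibliography}

\end{document}
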